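\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\N}{\mathcal N}
\newcommand{\ii}{\mathbf i}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{$y$-Scaling of the Dynamic Structure Factor of Quantum Gases with Singular Interactions and Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
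This paper determines the limit of the dynamic structure factor of an interacting quantum gas at large momentum transfer, in two and three dimensions and uniformly in the volume. The limit holds for all but a vanishing fraction of the wave vectors, and for every wave vector in the case of the incoherent part. No smallness of the density or of the interaction, and no decay of correlations, is assumed. The proof follows the collision cascade started by the struck particle. Without a hard core, for example for Lennard-Jones interactions, the limit is the longitudinal momentum distribution. This proves the impulse approximation of Hohenberg and Platzman. With a hard core, the limit is the shadow formula predicted by Gurvitz, Rinat and Rosenfelder. As applications, we show that a hard core always removes the condensate peak, and that for an almost fully condensed gas the peak is replaced by a Lorentzian.
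\end{abstract}

\section{Introduction}

Let $d\in\{2,3\}$ and $\T=\R^d/L\mathbb Z^d$. We consider the Hamiltonian
\[
H=-\frac12\sum_{j=1}^N\Delta_j+\sum_{i<j}V(x_i-x_j)\quad\text{on }L^2(\Omega),\qquad
\Omega=\{X\in\T^N:\ |x_i-x_j|>a\text{ for }i\ne j\},
\]
defined as the Friedrichs extension from $C_c^\infty(\Omega)$. Here $a\ge0$ is the diameter of the hard core, and differences on $\T$ are represented by shortest vectors. By a \emph{state} we mean a density matrix $\Gamma$ that commutes with $H$, with translations, and with permutations of the particles. Gibbs states and normalized ground state projections are examples, for Bose, Fermi or Boltzmann statistics.

For $k\in\T^*=(2\pi/L)\mathbb Z^d$ put $D_k=\sum_je^{ik\cdot x_j}$. The \emph{dynamic structure factor} is the positive measure $S(k,d\omega)$ given by
\begin{equation}\label{S}
\int e^{-it\omega}S(k,d\omega)=\frac1N\Tr\big(\Gamma\,e^{itH}D_k^*e^{-itH}D_k\big).
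\end{equation}
For $k\neq0$, the \emph{Compton profile} $J_k$ is the image of $S(k,d\omega)$ under the change of variable
\[
y=\frac{\omega}{|k|}-\frac{|k|}2 .
\]
The paper is concerned with the limit of $J_k$ as $k\to\infty$ in a direction $e$, $|e|=1$, for a gas of positive density in a large volume. The existence of this limit is called \emph{$y$-scaling}. The \emph{impulse approximation} (IA) asserts in addition that the limit is the distribution of $e\cdot p$, where $p$ is the momentum of one particle.

\subsection{Background and previous methods}

Following a suggestion of Miller, Pines and Nozi\`eres \cite{MPN}, Hohenberg and Platzman \cite{HP} proposed to detect Bose--Einstein condensation in liquid helium by means of the IA: a condensate should appear as an atom of the profile at $y=0$. The variable $y$ is due to West \cite{W}. Neutron measurements of the condensate fraction are analyzed in this way; see \cite{P}, and see \cite{HZ} for ultracold gases.

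Gersch, Rodriguez and Smith \cite{GRS} expanded $J_k$ formally in powers of $1/|k|$, with the IA as the leading term. The coefficients contain integrals of $V$ along straight lines, so the expansion loses its meaning for strongly repulsive potentials. Approximate theories of the resulting final-state effects were proposed by Gersch and Rodriguez \cite{GR}, Silver \cite{Si}, and Carraro and Koonin \cite{CK}. Weinstein and Negele \cite{WN} found that for hard cores the deviations from the IA persist as $k\to\infty$.

The works closest to ours are \cite{GRR} and \cite{BG}. Gurvitz, Rinat and Rosenfelder \cite{GRR} used geometrical optics to predict the hard-core limit, which is formula \eqref{F} below. Besprosvany and Gurvitz \cite{BG} evaluated it on model density matrices and obtained a Lorentzian in place of the condensate peak. They also noted that the theories in \cite{GR} and \cite{Si} give different limits.

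These derivations are formal. For one-dimensional hard rods there is an exact expression for $S$ \cite{GP}. In higher dimensions we know of no proof of $y$-scaling for an interacting gas in the thermodynamic limit. There are three difficulties. The interaction is not small, even compared with the recoil energy. The struck particle sets others in motion, and the momentum could travel far and later return to a single particle. Finally, \eqref{S} is a sum of $N^2$ terms divided by $N$, and decay of correlations is not available.

\subsection{The cascade lemma}

For one free particle, with $H_0=-\Delta/2$,
\begin{equation}\label{free}
e^{-itH_0}e^{ik\cdot x}e^{itH_0}=e^{ik\cdot x}\,e^{-it|k|^2/2}\,e^{-itk\cdot p}.
\end{equation}
For $k=qe$ and $t=s/q$, the right side is a phase times the translation by $se$. This standard formula underlies the cancellation lemma of \cite{JSS} and the high-velocity method of \cite{EW}.

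We prove a substitute for \eqref{free} in the interacting gas, which we call the \emph{cascade lemma} (Proposition~\ref{cascade}). It approximates the evolution of a localized density wave by a local operator $A(s)$. This operator transports the wave function along the classical motion in which one ball is kicked and all other balls start at rest. The same classical problem was studied, with other aims, in \cite{AKR}. We use three facts.
\begin{enumerate}
\item Almost surely the motion involves finitely many balls and has no caustics. The finiteness follows from the kinetic energy bound alone, and this is where $d\le3$ is needed.
\item After a collision, the momentum never returns to a single ball.
\item The adjoint $A(s)^*$ almost annihilates the state. The product in \eqref{S} can therefore be replaced by a commutator, which is local. This takes the place of decay of correlations.
\end{enumerate}

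\subsection{Main results and applications to Bose gases}

We assume that $V$ is real, even, measurable and bounded below on $\{|x|>a\}$, and that for some $\alpha>d$ and every $r>0$,
\begin{equation}\label{V}
|V(x)|\le C_r\langle x\rangle^{-\alpha}\qquad\text{for }|x|>\max(a,r).
\end{equation}
Thus $V$ is bounded if $a>0$, while for $a=0$ it may have any repulsive singularity at the origin.

Let $\Gamma_n$ be a sequence of states with $L_n\to\infty$ and $\rho_n=N_n/L_n^d\to\rho\in(0,\infty)$. Write $\N_U$ for the number of particles in a set $U$. We assume that for a unit cube $Q$ and some constants $K$ and $\beta>2$,
\begin{equation}\label{K}
\Tr\Gamma_n(-\Delta_1)\le K,\qquad \Tr\Gamma_n\,\N_Q^\beta\le K .
\end{equation}

Fix a unit vector $e$ and write $X=(x_1,Z)$. Let $\Lambda_s\subset\Omega$ be the set of configurations in which the segment $[x_1,x_1+se]$ stays at distance greater than $a$ from all the other particles. Define
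\begin{equation}\label{F}
F_n(s)=\int_{\Lambda_s}\Gamma_n(x_1,Z;\,x_1+se,Z)\,dx_1\,dZ,\qquad s\in\R .
\end{equation}
These functions are uniformly Lipschitz by Lemma~\ref{lip}, so a subsequence converges pointwise.

\begin{theorem}[$y$-scaling]\label{main}
Assume \eqref{V} and \eqref{K}, and suppose that $F_n\to F$ pointwise. Then $F(s)=\int e^{-isy}J(dy)$ for a probability measure $J$. For every sequence $q_n\to\infty$, every $R>0$ and every bounded continuous $\varphi$,
\begin{equation}\label{limit}
\lim_{n\to\infty}\frac1{L_n^d}\sum_{k\in\T^*,\ |k-q_ne|\le R}\Big|\int\varphi\,dJ_{n,k}-\int\varphi\,dJ\Big|=0,
\end{equation}
where $J_{n,k}$ is the Compton profile of $\Gamma_n$.
\end{theorem}

The proof is given in Section~\ref{sec:proof}. No relation between $q_n$ and $L_n$ is required, so the thermodynamic limit may be taken first. The sum has of order $L_n^d$ terms. Hence the profile is close to $J$ at all but a vanishing fraction of the individual wave vectors in the window.

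\begin{remark}
Condition \eqref{K} follows from a bound on the energy per particle in the two cases of main interest. If $a>0$, then $\N_Q$ and the potential energy per particle are bounded by packing. Suppose that $a=0$ and $V(x)\ge c|x|^{-\gamma}$ near $0$, with $\gamma>d$. Split a cube containing $m$ particles into at most $m/2$ equal subcubes. Then at least $m/2$ pairs share a subcube. Summing over a partition of $\T$ into cubes of size about one gives $\sum_{i<j}V\ge\sum_Q(c'\N_Q^{1+\gamma/d}-C\N_Q^2)$. This yields \eqref{K} with $\beta=1+\gamma/d$.
\end{remark}

Let $\mathfrak n_n$ be the distribution of $p=-i\nabla_1$ in the state $\Gamma_n$. These measures are tight by \eqref{K}. If $\mathfrak n_n\to\mathfrak n$ weakly, then $\mathfrak n(\{0\})$ is the condensate fraction in the sense of off-diagonal long-range order.

\begin{corollary}[Impulse approximation]\label{IA}
Assume \eqref{V} and \eqref{K}. Let $a=0$ and $\mathfrak n_n\to\mathfrak n$ weakly. Then \eqref{limit} holds with $J$ equal to the image of $\mathfrak n$ under $p\mapsto e\cdot p$. Moreover, $J(\{0\})=\mathfrak n(\{0\})$ for almost every $e$.
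\end{corollary}

A typical example is the Lennard-Jones potential $V=|x|^{-12}-|x|^{-6}$, at any density and temperature for which the energy per particle is bounded.

A hard core changes the answer. Let $\sigma=\pi a^2$ if $d=3$ and $\sigma=2a$ if $d=2$. Let $\delta=\liminf_n(1-\mathfrak n_n(\{0\}))$ be the depletion of the zero mode.

\begin{theorem}[The condensate peak]\label{peak}
Let $a>0$ in Theorem~\ref{main}.
\begin{enumerate}
\item[(a)] The measure $J$ has a continuous density, bounded by $2^{d-1}/(\pi\rho\sigma)$. In particular, the IA is false whenever the condensate fraction is positive.
\item[(b)] We have $\sup_{s\in\R}|F(s)-e^{-\rho\sigma|s|}|\le20\sqrt\delta$.
\end{enumerate}
\end{theorem}

The function $e^{-\rho\sigma|s|}$ is the Fourier transform of the Lorentzian $\pi^{-1}\rho\sigma/(y^2+\rho^2\sigma^2)$, whose maximum is $1/(\pi\rho\sigma)$. The proofs of Corollary~\ref{IA} and Theorem~\ref{peak} are in Section~\ref{sec:peak}.

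\begin{example}
Let $d=3$ and $V=0$, and let $\Gamma_n$ be the normalized projection onto the bosonic ground space. For small $\rho a^3$, a trial state localized on a cubic grid gives \eqref{K}. The recent preprint \cite{O} shows that $\delta=\frac8{3\sqrt\pi}\sqrt{\rho a^3}+o(\sqrt{\rho a^3})$ as $\rho a^3\to0$. Granting this result, which is used nowhere else, the IA fails for the dilute hard-sphere Bose gas, and
\[
\sup_s\big|F(s)-e^{-\pi\rho a^2|s|}\big|=O\big((\rho a^3)^{1/4}\big).
\]
\end{example}

\subsection{Other results}

The \emph{incoherent} profile $J^{\rm inc}_k$ is defined in the same way as $J_k$, with $N^{-1/2}D_k$ replaced by $e^{ik\cdot x_1}$. For it there are no exceptional wave vectors.

\begin{theorem}\label{self}
Under the assumptions of Theorem~\ref{main}, $J^{\rm inc}_{n,k_n}\to J$ weakly for every sequence $k_n\in\T^*$ such that $k_n-q_ne$ is bounded.
\end{theorem}

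We do not prove this stronger statement for $J_k$ itself. Our assumptions do not exclude crystalline order, which produces Bragg peaks at isolated wave vectors. We also give no rate of convergence.

\section{Cascades of finitely many balls}

We first fix notation. We then study the classical motion and construct the waves that follow it.

\subsection{Notation}

We usually drop the index $n$. We write $B_r$ for the open ball of radius $r$ about the origin of $\R^d$, and $\hat f(\kappa)=\int e^{-i\kappa\cdot x}f(x)\,dx$. Bounded subsets of $\R^d$ are identified with subsets of $\T$ when $L$ is large. Inner products are antilinear in the first argument. Through Section~\ref{sec:cascade}, a number $s\ge0$ is fixed.

Let $a>0$ and $\mathcal O_m=\{Y\in\R^{dm}:|y_i-y_j|>a\text{ for }i\neq j\}$. For $Y\in\mathcal O_m$, place $m$ hard balls of diameter $a$ at $y_1,\dots,y_m$. Give the first ball velocity $e$ and leave the others at rest. The resulting motion is the unit speed billiard in $\mathcal O_m$, whose obstacles are the convex cylinders $\{|y_i-y_j|\le a\}$. A collision is \emph{clean} if exactly one pair is in contact and the trajectory is transversal to the corresponding cylinder.

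Let $\mathcal Y_\ell$ be the open set of $Y$ for which the first $\ell$ collisions exist and are clean. On this set the time $\tau_\ell(Y)$ of the $\ell$th collision and the subsequent velocity $P_\ell(Y)\in\R^{dm}$ are smooth. Let $X_\ell(\tau,Y)$ be the straight line followed after that collision, defined for all $\tau$. We put $\mathcal Y_0=\mathcal O_m$ and $\tau_0=0$.

We call $Y$ \emph{regular} if there are finitely many collisions in $[0,s]$, all of them clean and none at time $s$. In that case $\Sigma(Y)\subset\R^d$ denotes the union of the paths of the $m$ centers during $[0,s]$.

Let $\mathcal U_1=\R^d$. For $m\ge2$, let $\mathcal U_m$ be the open set of regular $Y$ such that the balls $2,\dots,m$ are all set in motion before time $s$, in this order, and $y_2-y_1$ is not parallel to $e$. If $a=0$, we put $\mathcal O_1=\mathcal U_1=\R^d$, $\Sigma(y)=[y,y+se]$, and $\mathcal U_m=\emptyset$ for $m\ge2$.

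\subsection{Some lemmas}

The first lemma is the usual computation for dispersing billiards \cite{Sinai}.

\begin{lemma}\label{focus}
Let $Y\in\mathcal Y_\ell$, $\tau\ge\tau_\ell(Y)$ and $h=(h_1,\dots,h_m)\in\R^{dm}$. Then
\[
|\partial_YX_\ell\,h|\ge|h|,\qquad P_\ell\cdot\partial_YX_\ell\,h=e\cdot h_1 .
\]
If $\ell\ge1$, then $|\det\partial_YX_{\ell-1}|=|\det\partial_YX_\ell|$ at $\tau=\tau_\ell(Y)$.
\end{lemma}

\begin{proof}
Put $\xi=\partial_YX\,h$ and $\pi=\partial_YP\,h$. Since $|P|=1$, we have $P\cdot\pi=0$. During free motion, $\xi'=\pi$ and $\pi'=0$. Hence $P\cdot\xi$ is constant and $\xi\cdot\pi$ is nondecreasing.

At a collision, let $\nu$ be the outer unit normal of the cylinder, and let $\mathsf R$ be the reflection in its tangent plane. Then $P^+=\mathsf RP^-=P^-+\lambda\nu$ with $\lambda>0$. Let $\vartheta=\partial_Y\tau_\ell\,h$. The variation of the collision point is
\[
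\tilde\xi=\xi^-+\vartheta P^-=\xi^++\vartheta P^+ ,
\]
and it is tangent to the cylinder. Therefore $\xi^+=\mathsf R\xi^-$. So $|\xi|$, $P\cdot\xi$ and $|\det\partial_YX|$ do not jump. By convexity of the cylinder,
\[
\xi^+\cdot\pi^+-\xi^-\cdot\pi^-=\tilde\xi\cdot(\pi^+-\pi^-)=\lambda\,\tilde\xi\cdot d\nu(\tilde\xi)\ge0 .
\]
Initially $\xi=h$ and $\pi=0$. Hence $\xi\cdot\pi\ge0$ at all later times, and $|\xi|$ is nondecreasing.
\end{proof}

We will use the following theorem of Burago, Ferleger and Kononenko \cite{BFK}; see also \cite{Va}. For $m$ identical hard balls in $\R^d$, the number of collisions in any motion without simultaneous collisions is bounded by a constant that depends only on $m$.

\begin{lemma}\label{ae}
Almost every $Y\in\mathcal O_m$ is regular.
\end{lemma}

\begin{proof}
By Lemma~\ref{focus}, $X_\ell$ is a submersion on $\{(\tau,Y):Y\in\mathcal Y_\ell,\ \tau>\tau_\ell(Y)\}$. The boundaries of two different cylinders meet transversally. The preimage of their intersection thus has dimension $dm-1$, and its projection to the $Y$ variable is a null set.

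The preimage of the boundary of one cylinder is a hypersurface. Tangential collisions are critical points of the projection of this hypersurface to the $Y$ variable. By Sard's theorem, they occur only for a null set of $Y$. A collision at time $s$ also occurs only for a null set, because $X_\ell(s,\cdot)$ is a local diffeomorphism.

By induction on $\ell$, for almost every $Y$ all collisions are clean and none occurs at time $s$. Their number is finite by the theorem just quoted.
\end{proof}

The next lemma uses a transverse version of the virial argument of \cite{Il}.

\begin{lemma}\label{virial}
If $m\ge2$ and $Y\in\mathcal U_m$, then at time $s$ the velocity of some ball is not parallel to $e$.
\end{lemma}

\begin{proof}
Let $x_j,v_j$ be the positions and velocities, and let $\perp$ denote the component orthogonal to $e$. Put $I(\tau)=\sum_jx_j^\perp\cdot v_j^\perp$, so that $I(0)=0$. Between collisions, $I'=\sum_j|v_j^\perp|^2\ge0$. A collision adds $\lambda(x_i-x_j)$ to $v_i$ and subtracts it from $v_j$, where $\lambda>0$. So it increases $I$ by $\lambda|(x_i-x_j)^\perp|^2$. At the first collision this equals $\lambda|(y_1-y_2)^\perp|^2>0$. Hence $I(s)>0$.
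\end{proof}

\subsection{Waves along a cascade}

\begin{lemma}\label{wkb}
Every point of $\mathcal U_m$ has a neighborhood $O_0\subset\mathcal U_m$ with the following property. For $u\in C_c^\infty(O_0)$ and $q\ge1$, there is a function $u_q(\tau,X)$, smooth on $[0,s]\times\overline{\mathcal O_m}$, such that:
\begin{enumerate}
\item[(a)] $u_q(0,Y)=e^{iqe\cdot y_1}u(Y)$ and $u_q=0$ on $\partial\mathcal O_m$. The support of $u_q$ lies on the trajectories that start in $\supp u$.
\item[(b)] $|u_q|+|(iq\partial_\tau+\frac12\Delta)u_q|\le C$, uniformly in $q$.
\item[(c)] $u_q(s)=b\,e^{iq\Theta}$, where $b\in C_c^\infty(\mathcal O_m)$ and the real function $\Theta$, smooth near $\supp b$, do not depend on $q$. On $\supp b$ we have $|\nabla\Theta|=1$. If $m\ge2$, we also have $\nabla(\Theta-e\cdot y_j)\ne0$ there for every $j$.
\end{enumerate}
For $m=1$ we may take $u_q(\tau,y)=u(y-\tau e)e^{iq(e\cdot y-\tau/2)}$.
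\end{lemma}

\begin{proof}
This is the reflection construction of geometrical optics. For small $O_0$, the number of collisions in $[0,s]$ is constant on $O_0$. Consider the slab of points $(\tau,Y)$ with $Y\in O_0$ and $\tau\in[0,s]$ between the $\ell$th collision and the next one, endpoints included. By Lemma~\ref{focus}, if $O_0$ is small then $(\tau,Y)\mapsto(\tau,X_\ell(\tau,Y))$ is a diffeomorphism near this slab. By transversality, points just beyond a collision face are mapped into an obstacle. So the image of the slab is relatively open in $[0,s]\times\overline{\mathcal O_m}$.

On this image define
\[
\Theta_\ell(\tau,X_\ell(\tau,Y))=e\cdot y_1+\frac\tau2,\qquad
b_\ell(\tau,X_\ell(\tau,Y))=(-1)^\ell\,u(Y)\,|\det\partial_YX_\ell|^{-1/2}.
\]
Lemma~\ref{focus} gives $\nabla\Theta_\ell=P_\ell$, and then $\partial_\tau\Theta_\ell=-\frac12$. Liouville's formula gives
\[
\partial_\tau b_\ell+\nabla\Theta_\ell\cdot\nabla b_\ell+\tfrac12(\Delta\Theta_\ell)b_\ell=0 .
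\]
Consequently $(iq\partial_\tau+\frac12\Delta)(b_\ell e^{iq\Theta_\ell})=\frac12e^{iq\Theta_\ell}\Delta b_\ell$.

Extend each $b_\ell e^{iq\Theta_\ell}$ by zero and let $u_q$ be their sum. At a collision, consecutive terms have equal phases and opposite amplitudes. So $u_q$ vanishes on $\partial\mathcal O_m$. Only the first term is present at $\tau=0$, and only the last at $\tau=s$. The last assertion of (c) follows from Lemma~\ref{virial}.
\end{proof}

\section{Cascades in the infinite gas}

In this section we show that only finitely many particles take part in a cascade.

The operator $H$ has compact resolvent. Write $\Gamma=\sum_\nu p_\nu|\Psi_\nu\rangle\langle\Psi_\nu|$, where the $\Psi_\nu$ are orthonormal joint eigenfunctions of $H$ and of the total momentum, with energies $E_\nu$. Extend them by zero to $\T^N$. We regard $\Psi=(\sqrt{p_\nu}\,\Psi_\nu)_\nu$ as a unit vector of $L^2(\T^N;\ell^2)$, and let $E$ multiply the $\nu$th component by $E_\nu$. Then
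\[
(H-E)\Psi=0,\qquad\Gamma(X;X')=\langle\Psi(X'),\Psi(X)\rangle_{\ell^2}.
\]
Let $\PP_n=|\Psi(X)|^2dX$, with expectation $\EE_n$. By the invariance of $\Gamma$,
\begin{equation}\label{kin}
\sum_j\int\one_U(x_j)|\nabla_j\Psi|^2\le K\rho_n|U|\qquad\text{for }U\subset\T .
\end{equation}

\subsection{Compactness}

\begin{lemma}\label{lip}
We have $F_n(0)=1$, $F_n(-s)=\overline{F_n(s)}$ and $|F_n(s)-F_n(s')|\le\sqrt K\,|s-s'|$.
\end{lemma}

\begin{proof}
The first two statements follow from \eqref{F}. For $t\ge0$ put $W_t\Phi(X)=\one_{\Lambda_{-t}}(X)\Phi(x_1-te,Z)$. This is a contraction semigroup on $L^2(\Omega)$, and $F_n(t)=\langle\Psi,W_t\Psi\rangle$. For $\Phi\in C_c^\infty(\Omega)$ we have $W_t\Phi-\Phi=-\int_0^tW_{t'}(e\cdot\nabla_1\Phi)\,dt'$, because $\Phi$ vanishes where the segment is first blocked. By density, $\|W_t\Psi-\Psi\|\le t\sqrt K$.
\end{proof}

For a point $x$ of a configuration, let $\gap(x)=\min\{1,\ \min_{x'\ne x}|x-x'|-a\}$.

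\begin{lemma}\label{law}
Along a subsequence, there is a law $\PP$ on locally finite subsets of $\R^d$ such that, for each ball $B$, the law of the configuration in $B$ under $\PP_n$ converges in total variation to its law under $\PP$. Given the number of points in $B$, the latter law is absolutely continuous. If $a>0$, then
\begin{equation}\label{hardy}
\EE\sum_{x\in U}\gap(x)^{-2}\le C|U|\qquad\text{for bounded measurable }U .
\end{equation}
\end{lemma}

\begin{proof}
On the event $\N_B=m$, the particles in $B$ have the density
\[
j_m(Y)=\binom Nm\int_{(\T\setminus B)^{N-m}}|\Psi(Y,Z)|^2dZ,\qquad Y\in B^m .
\]
As in \cite{HO}, the Cauchy--Schwarz inequality and \eqref{kin} give $\int_{B^m}|\nabla\sqrt{j_m}|^2\le K\rho_n|B|$. By Rellich's theorem and a diagonal argument, we may assume that $j_m$ converges in $L^1(B^m)$ for all $m$ and all balls $B=B_r$ of integer radius. Since $\EE_n\N_B$ is bounded, the local laws converge in total variation. The limits are consistent, so they define $\PP$.

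Let $a>0$ and $r_{ij}=|x_i-x_j|$. Since $\Psi$ vanishes for $r_{ij}\le a$, Hardy's inequality in the radial variable gives
\[
\int_{a<r_{ij}<a+1}\frac{|\Psi|^2}{(r_{ij}-a)^2}\le C\int_{a<r_{ij}<a+1}|\nabla_i\Psi|^2 .
\]
Each particle has a bounded number of neighbors within distance $a+1$. Summing over $i\neq j$, we get $\EE_n\sum_i\gap(x_i)^{-2}\le CN$. Translation invariance gives \eqref{hardy} for $\PP_n$. It passes to $\PP$ by truncation and monotone convergence.
\end{proof}

\subsection{Existence of the cascade}

Let $\mathcal X$ be a locally finite configuration whose points are more than $a$ apart. A \emph{cascade from $x\in\mathcal X$} is a tuple $Y\in\mathcal U_m$ of points of $\mathcal X$, for some $m$, such that $y_1=x$ and all other points of $\mathcal X$ are at distance greater than $a$ from $\Sigma(Y)$. There is at most one cascade from $x$. Indeed, two of them would both describe the motion of the finite system formed by their union.

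\begin{lemma}\label{exist}
Almost surely under $\PP$, there is a cascade from every point.
\end{lemma}

\begin{proof}
If $a=0$, we only need that no point lies on the segment issued from another. This follows from absolute continuity, since $d\ge2$.

Let $a>0$ and $\lambda=a+s$. Let $g_j$ be the minimum of $\gap(x)$ over the shell $j\lambda\le|x|<(j+1)\lambda$, with $g_j=1$ if the shell is empty. By \eqref{hardy} and $d\le3$, we have $\EE g_j^{-2}\le Cj^2$ for $j\ge1$. H\"older's inequality gives
\[
\sum_{M\le j<2M}g_j\ \ge\ \Big(M^{-3}\sum_{M\le j<2M}g_j^{-2}\Big)^{-1/2}.
\]
The quantity in parentheses has bounded expectation. By Fatou's lemma, its lower limit as $M\to\infty$ is almost surely finite. Hence $\sum_jg_j=\infty$ almost surely.

By Lemmas~\ref{ae} and~\ref{law}, two more properties hold almost surely. No difference of two points is parallel to $e$. For every integer $r$, the system of points in $B_r$ is regular, whichever of them is kicked.

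Fix such a configuration and a point $x$ of it. Choose $j_0<j_1$ with $|x|<j_0\lambda$ and $\sum_{j_0\le j<j_1}g_j>s$. Take an integer $r>(j_1+1)\lambda$, and run the system in $B_r$ with $x$ kicked. All speeds are at most one. For $j\ge j_0$, let $t_j$ be the first time in $[0,s]$ at which a ball that started outside $B_{j\lambda}$ is hit, and let $t_j=\infty$ if there is none.

Suppose that $t_{j+1}\le s$. At that time a ball at rest at $x''$, with $|x''|\ge(j+1)\lambda$, is hit by a moving ball that started at some $x'\in B_{(j+1)\lambda}$. Since $|x'-x''|\le a+s$, we have $|x'|\ge j\lambda$. So the moving ball was at rest until time $t_j$, and it then travelled at least $|x'-x''|-a\ge g_j$. Thus $t_{j+1}\ge t_j+g_j$.

It follows that $t_{j_1}=\infty$. The moving balls therefore stay in $B_{j_1\lambda+s}$, at distance greater than $a$ from all points outside $B_r$. Listed in the order in which they start to move, they form a cascade from $x$.
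\end{proof}

A \emph{cell} consists of the following data.
\begin{itemize}
\item An open cube $O\subset\R^{dm}$ of diameter at most one, whose closure lies in a neighborhood $O_0$ as in Lemma~\ref{wkb}. We put $\Sigma=\bigcup_{Y\in\overline O}\Sigma(Y)$.
\item A function $\chi\in C_c^\infty(O)$ with $\chi\ge0$.
\item A function $\eta=\cos\theta$ with $\theta\in C_c^\infty(\R^d;[0,\pi/2])$, such that $\eta=0$ on $\Sigma^+=\{x:\operatorname{dist}(x,\Sigma)<a+r\}$ for some $r>0$.
\end{itemize}
For a family of cells and a point $x$ of a configuration, define
\[
h(x)=\sum_{\text{cells}}\ \sum_{Y:\,y_1=x}\chi(Y)\prod_{x'\notin Y}\eta(x') .
\]
Here $Y$ runs over the tuples of distinct points of the configuration. A term can be nonzero only if $Y$ is the cascade from $x$.

\begin{lemma}\label{cells}
Let $f\in C_c^\infty(B_1)$ and $\varepsilon>0$. There is a finite family of cells such that $0\le h\le1$ and, for large $n$ in the subsequence of Lemma~\ref{law},
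\begin{equation}\label{rest}
\EE_n\Big(\sum_l|f(x_l)|\,(1-h(x_l))\Big)^2\le\varepsilon^2 .
\end{equation}
\end{lemma}

\begin{proof}
Given $r>0$, take a locally finite partition of unity $\{\chi\}$ on each $\mathcal U_m$. Choose the cubes so small that $\Sigma$ lies within distance $r$ of $\Sigma(Y)$ for every $Y\in\overline O$. Choose $\eta=1$ at distance at least $a+2r$ from $\Sigma$. By the uniqueness of cascades, $0\le h\le1$. Also, $h(x)=1$ if the cascade $Y$ from $x$ exists and all other points are at distance greater than $a+3r$ from $\Sigma(Y)$.

By Lemma~\ref{exist}, $h(x)\to1$ almost surely as $r\to0$. By \eqref{K}, $\EE\N_{B_1}^2<\infty$. Using dominated convergence, we can choose first $r$ and then a finite subfamily so that the expectation in \eqref{rest}, taken under $\PP$, is less than $\varepsilon^2$. The integrand now depends only on a bounded region. It is uniformly integrable under $\PP_n$, because $\beta>2$. Lemma~\ref{law} gives \eqref{rest}.
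\end{proof}

\section{The cascade lemma}\label{sec:cascade}

In this section we work along the subsequence of Lemma~\ref{law}. Fix $R>0$ and $f\in C_c^\infty(B_1)$, and put $f_q(x)=f(x)e^{iqe\cdot x}$. For vectors $G_1,\dots,G_N$ write
\[
[\![G_l]\!]^2=\Big\|\sum_lG_l\Big\|^2+\sum_l\|G_l\|^2 .
\]
Constants do not depend on $n$ or $q$. Those written $C_\varepsilon$ may depend on $\varepsilon$, and those written $C$ do not.

\begin{proposition}[Cascade lemma]\label{cascade}
Let $\varepsilon>0$. For large $n$ and all $q\ge1$, there are operators $A_l(\tau)$, $1\le l\le N$, $0\le\tau\le s$, with the following properties. They are covariant under permutations of the particles, and the range of $A_l(\tau)$ is supported in $\{x_l\in B_{s+2}\}$. With $A=\sum_lA_l$:
\begin{enumerate}
\item[(i)] $[\![f_q(x_l)\Psi-A_l(0)\Psi]\!]\le C\varepsilon$.
\item[(ii)] The components of $A_l(\tau)\Psi$ are smooth functions of $\tau$ with values in the domain of $H$, and $[\![(iq\partial_\tau-H+E)A_l(\tau)\Psi]\!]\le C_\varepsilon$.
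\item[(iii)] $\|A(s)^*\Psi\|\le C_\varepsilon/q$.
\item[(iv)] Let $k=qe+\kappa\in\T^*$ with $|\kappa|\le R$. Then both numbers
\[
\langle\Psi,[D_k^*,A(s)]\Psi\rangle\qquad\text{and}\qquad\sum_l\langle e^{ik\cdot x_l}\Psi,A_l(s)\Psi\rangle
\]
differ from $\rho_n\,e^{-iqs/2-is\kappa\cdot e}\hat f(\kappa)F_n(s)$ by at most $C\varepsilon+C_\varepsilon/q$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take the cells of Lemma~\ref{cells}. We discard those for which $\phi(Y)=f(y_1)\chi(Y)$ vanishes identically, so that $y_1\in B_2$ on each remaining cube $O$. Let $B$ be a ball containing the supports of all the functions $\theta$. Since there are finitely many cells, we may estimate them one at a time.

\medskip\noindent\textbf{Step one: local operators.}
Fix a cell. For a tuple $\ii=(i_1,\dots,i_m)$ of distinct labels, let $Y=(x_{i_1},\dots,x_{i_m})$, and let $Z$ denote the other coordinates. Put $\zeta(Z)=\prod_{j\notin\ii}\eta(x_j)$. For bounded functions $u,v$ supported in $\Sigma^m$, define
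\[
\Psi_\ii[v](Z)=\int\overline{v(Y)}\,\Psi(Y,Z)\,dY,\qquad T_\ii[u,v]\Psi=u(Y)\,\zeta(Z)\,\Psi_\ii[v](Z).
\]
Then
\begin{equation}\label{T}
T_\ii[u,v]^*=T_\ii[v,u],\qquad
\langle\Psi,T_\ii[u,v]\Psi\rangle=\int\zeta\,\langle\Psi_\ii[u],\Psi_\ii[v]\rangle_{\ell^2}\,dZ .
\end{equation}

Let $\mathcal G_\ii$ be the set of configurations in which the particles in $\Sigma^+$ are exactly those with labels in $\ii$. It contains $\Sigma^m\times\supp\zeta$. Every configuration lies in at most $m!$ of these sets. So for vectors $G_\ii$ supported in $\mathcal G_\ii$,
\begin{equation}\label{overlap}
\Big[\!\Big[\sum_{\ii:\,i_1=l}G_\ii\Big]\!\Big]^2\le2\,m!\sum_\ii\|G_\ii\|^2 .
\end{equation}
Put $w(X)=1+\sum_j\langle x_j\rangle^{-\alpha}$. By \eqref{K} and Minkowski's inequality, $\EE_nw^2\le C$. With \eqref{kin}, this gives
\begin{equation}\label{basic}
\sum_\ii\int_{\mathcal G_\ii}\Big(w^2|\Psi|^2+\sum_j\one_B(x_j)|\nabla_j\Psi|^2\Big)\le C_\varepsilon .
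\end{equation}
In particular, $\sum_\ii\int\zeta|\Psi_\ii[v]|^2dZ\le C_\varepsilon\|v\|_\infty^2$. Suppose that $v=be^{iq\Theta}$, where $b$ is smooth and $\nabla\Theta\ne0$ on $\supp b$. One integration by parts in $Y$, followed by \eqref{basic}, gives
\begin{equation}\label{osc}
\sum_\ii\int\zeta\,|\Psi_\ii[v]|^2dZ\le C_{\varepsilon,\Theta}\,\|b\|_{C^1}^2\,q^{-2}.
\end{equation}

\medskip\noindent\textbf{Step two: definition of $A_l$ and proof of (i).}
Choose $\tilde\chi\in C_c^\infty(O;[0,1])$ equal to one on $\supp\chi$. Let $\Pi_M$ be the projection in $L^2(O)$ onto the periodic Fourier modes of frequency at most $M$. For $g\in H^1(O)$,
\[
\|\phi g-\tilde\chi\Pi_M\phi g\|\le M^{-1}\|\nabla(\phi g)\| .
\]
By \eqref{overlap} and \eqref{basic}, we can fix $M$ so that
\begin{equation}\label{rank}
\sum_{\text{cells}}\Big[\!\Big[\sum_{\ii:\,i_1=l}e^{iqe\cdot x_l}\,\zeta\,(\phi-\tilde\chi\Pi_M\phi)\Psi\Big]\!\Big]\le\varepsilon .
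\end{equation}
The operator $\tilde\chi\Pi_M\phi$ is a finite sum $\sum_\mu|u^\mu\rangle\langle v^\mu|$ with $u^\mu,v^\mu\in C_c^\infty(O)$. With $u_q^\mu$ from Lemma~\ref{wkb}, define
\[
A_l(\tau)=\sum_{\text{cells}}\ \sum_\mu\ \sum_{\ii:\,i_1=l}T_\ii[u_q^\mu(\tau),v^\mu].
\]
The covariance is clear. The support property holds because the first ball moves at most a distance $s$. Since $f(x_l)h(x_l)=\sum_{\text{cells}}\sum_{\ii:\,i_1=l}\phi\zeta$, estimate (i) follows from \eqref{rest} and \eqref{rank}. From now on we drop the index $\mu$.

\medskip\noindent\textbf{Step three: proof of (ii).}
On $\Omega$ write $H=-\frac12\Delta_Y+H'+W$. Here $H'$ is the Hamiltonian of the particles $Z$, and $W$ is the sum of the pair potentials involving a particle of $Y$. By \eqref{V}, we have $|W|\le C_\varepsilon w(Z)$ when $Y\in\Sigma^m\cap\mathcal O_m$ and $Z\in\supp\zeta$. Also $|\Delta\zeta|\le C_\varepsilon w(Z)$, and
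\[
|\nabla\zeta|^2\le\|\nabla\theta\|_\infty^2\sum_{j\notin\ii}\sin^2\theta(x_j)\prod_{j'\notin\ii,\ j'\ne j}\cos^2\theta(x_{j'})\le\|\nabla\theta\|_\infty^2 .
\]
The derivative $\nabla_j\zeta$ vanishes unless $x_j\in B$.

Put $\psi=\zeta\Psi_\ii[v]$. Multiply $(H-E)\Psi=0$ by $\overline{v(Y)}\zeta(Z)$ and integrate in $Y$. On the set of admissible $Z$ we obtain, in the sense of distributions,
\[
(H'-E)\psi=\tfrac12\zeta\,\Psi_\ii[\Delta v]-\zeta\,(W\Psi)_\ii[v]-\nabla\zeta\cdot(\nabla_Z\Psi)_\ii[v]-\tfrac12(\Delta\zeta)\Psi_\ii[v].
\]
On $\Omega$ we then have
\begin{equation}\label{res}
(iq\partial_\tau-H+E)(u_q\psi)=\big[(iq\partial_\tau+\tfrac12\Delta)u_q\big]\psi-u_q\,(H'-E)\psi-Wu_q\psi .
\end{equation}
The right side is supported in $\mathcal G_\ii$. By Lemma~\ref{wkb}(b), its squared norm is at most $C_\varepsilon$ times the term with index $\ii$ in \eqref{basic}. Now \eqref{overlap} gives the estimate in (ii).

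It remains to check the domain. The function $u_q(\tau)$ vanishes on $\partial\mathcal O_m$, and its support meets only the smooth part of this boundary. So it is an $H^1$ limit of functions in $C_c^\infty(\mathcal O_m)$ with no larger support. Each $\Psi_\nu$ is a limit, in the form norm, of functions in $C_c^\infty(\Omega)$. Insert these approximations in $u_q\zeta\Psi_\ii[v]$. We get functions in $C_c^\infty(\Omega)$, and they converge in the form norm because $W$ is bounded on their supports for fixed $N$. Thus each component of $u_q\psi$ is in the form domain. By \eqref{res}, it is in the domain of $H$. The same argument applies to the derivatives in $\tau$.

\medskip\noindent\textbf{Step four: proof of (iii) and (iv).}
Write $u_q=u_q(s)$. By \eqref{T}, $A(s)^*\Psi$ is a sum of terms $v\,\zeta\,\Psi_\ii[u_q]$. So (iii) follows from Lemma~\ref{wkb}(c), \eqref{osc} and \eqref{overlap}.

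The terms of $D_k^*$ with labels outside $\ii$ commute with $T_\ii$. Hence
\[
[D_k^*,T_\ii[u_q,v]]=\sum_{j=1}^m\Big(T_\ii[e^{-ik\cdot y_j}u_q,v]-T_\ii[u_q,e^{ik\cdot y_j}v]\Big).
\]
Take expectations and sum over $\ii$, using \eqref{T} and the Cauchy--Schwarz inequality. The terms of the second kind contribute at most $C_\varepsilon/q$, by \eqref{osc}. If $m\ge2$, so do the terms of the first kind, since the phase $\Theta-e\cdot y_j$ has no critical point. The second number in (iv) consists of the terms of the first kind with $j=1$.

Up to $C_\varepsilon/q$, both numbers in (iv) therefore equal the contribution of the first kind from the cells with $m=1$. By the explicit formula in Lemma~\ref{wkb}, this contribution is
\begin{equation}\label{mainterm}
e^{-iqs/2-is\kappa\cdot e}\sum_l\int e^{-i\kappa\cdot x_l}\,\langle\Psi(x_l+se,Z),G_l(x_l,Z)\rangle_{\ell^2}\,dx_l\,dZ .
\end{equation}
Here $G_l$ is the sum of $\zeta\tilde\chi\Pi_M\phi\Psi$ over these cells, with $\ii=(l)$.

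Let $h^1$ be the part of $h$ coming from the cells with $m=1$. Let $\one_l$ be the indicator of the event that the one-point tuple $(x_l)$ is a cascade. This is the event $\Lambda_s$, with particle $l$ in place of particle $1$. By the uniqueness of cascades, $0\le\one_l-h^1(x_l)\le1-h(x_l)$. So \eqref{rest} and \eqref{rank} give
\[
\sum_l\|G_l-f(x_l)\one_l\Psi\|^2\le C\varepsilon^2 .
\]
These functions are supported in $\{x_l\in B_2\}$, and $\sum_l\|\one_{B_2+se}(x_l)\Psi\|^2=\rho_n|B_2|$. We may thus replace $G_l$ by $f(x_l)\one_l\Psi$ in \eqref{mainterm}, with an error of at most $C\varepsilon$. After this replacement, the integral over $Z$ equals $e^{-i\kappa\cdot x_l}f(x_l)L^{-d}F_n(s)$, by the invariance of $\Gamma$. Integrating in $x_l$ and summing over $l$ proves (iv).
\end{proof}

\section{Convergence of the Compton profile}\label{sec:proof}

In this section we prove Theorems~\ref{main} and~\ref{self}. The limit depends only on $F$, so it suffices to argue along subsequences as in Lemma~\ref{law}. Choose $f\in C_c^\infty(B_1)$ with $|\hat f(\kappa)|\ge\frac12$ for $|\kappa|\le R$. We write $k=qe+\kappa$, and we let $\sum'$ denote $L^{-d}$ times the sum over $k\in\T^*$ with $|\kappa|\le R$. Note that $\sum'1$ has a finite positive limit.

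\subsection{The full structure factor}

\begin{proof}[Proof of Theorem~\ref{main}]
Let
\[
G=\sum_lf_q(x_l)=L^{-d}\sum_{k\in\T^*}\hat f(\kappa)D_k .
\]
By \eqref{K}, $\|G\Psi\|=\|G^*\Psi\|\le C$. The vectors $D_k\Psi$ are mutually orthogonal, since $D_k$ shifts the total momentum by $k$. The same holds for the vectors $D_k^*\Psi$. Hence $\|\sum'c_kD_k\Psi\|\le2\|G\Psi\|$ whenever $|c_k|\le1$, and likewise for the adjoints. By duality, for every vector $\Xi$,
\begin{equation}\label{bessel}
{\sum}'\big(|\langle D_k\Psi,\Xi\rangle|+|\langle D_k^*\Psi,\Xi\rangle|\big)\le C\|\Xi\| .
\end{equation}

Put
\[
\tilde y=\frac\omega q-\frac q2-\kappa\cdot e,\qquad c_k(s)=\int e^{-is\tilde y}S(k,d\omega).
\]
Fix $s\ge0$ and let $t=s/q$. Since $H$ conserves momentum,
\begin{equation}\label{exact}
\langle D_k\Psi,e^{-it(H-E)}G\Psi\rangle=\rho_n\,e^{-iqs/2-is\kappa\cdot e}\hat f(\kappa)\,c_k(s).
\end{equation}
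Duhamel's formula on the time interval $[0,s/q]$, with (i) and (ii) of Proposition~\ref{cascade}, gives
\begin{equation}\label{duhamel}
\|e^{-it(H-E)}G\Psi-A(s)\Psi\|\le C\varepsilon+C_\varepsilon/q .
\end{equation}
Next,
\[
\langle D_k\Psi,A(s)\Psi\rangle=\langle\Psi,[D_k^*,A(s)]\Psi\rangle+\langle A(s)^*\Psi,D_k^*\Psi\rangle .
\]
We apply \eqref{bessel} to the error in \eqref{duhamel} and to $\Xi=A(s)^*\Psi$, and use (iii) and (iv). Comparing with \eqref{exact}, we get $\sum'|c_k(s)-F_n(s)|\le C\varepsilon+C_\varepsilon/q$. Let $n\to\infty$ and then $\varepsilon\to0$. This gives
\begin{equation}\label{char}
{\sum}'\,|c_k(s)-F(s)|\to0 .
\end{equation}
By complex conjugation, \eqref{char} also holds for $s<0$.

Thus $F$ is a limit of averages of positive definite functions. It is continuous and $F(0)=1$, by Lemma~\ref{lip}. Bochner's theorem provides the probability measure $J$.

Let $\varphi$ be a Schwartz function. We have $|c_k(s)|\le c_k(0)$, and $\sum'c_k(0)$ is bounded. So Fourier inversion and dominated convergence give
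\[
{\sum}'\,\Big|\int\varphi(\tilde y)S(k,d\omega)-\int\varphi\,dJ\Big|\to0 .
\]
Since $y=(q\tilde y-|\kappa|^2/2)/|k|$, we have $\varphi(y)-\varphi(\tilde y)\to0$ uniformly in $\omega$ and $|\kappa|\le R$. This proves \eqref{limit} for Schwartz functions, and by density for continuous functions that vanish at infinity. The case $s=0$ of \eqref{char} proves it for constants.

For a general $\varphi$, write $\varphi=\vartheta\varphi+(1-\vartheta)\varphi$, where $\vartheta\in C_c(\R;[0,1])$ and $\int(1-\vartheta)\,dJ$ is small. We already know \eqref{limit} for $\vartheta\varphi$ and for $1-\vartheta$. Since $|(1-\vartheta)\varphi|\le\|\varphi\|_\infty(1-\vartheta)$, the result follows.
\end{proof}

\subsection{The incoherent part}

\begin{proof}[Proof of Theorem~\ref{self}]
Take $R$ with $|k_n-q_ne|\le R$, and write $k=k_n$. For an operator $Q$, let $Q^z$ be its translate by $z\in\T$. Let $Q_l$ be a permutation covariant family with ranges supported in $\{x_l\in B_{s+2}\}$. By the Cauchy--Schwarz inequality and the invariance of $\Gamma$,
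\begin{equation}\label{transl}
\Big\|\int_\T e^{ik\cdot z}Q_1^z\Psi\,dz\Big\|^2\le|B_{s+2}|\int_\T\|Q_1^z\Psi\|^2dz=\frac{|B_{s+2}|}{\rho_n}\sum_l\|Q_l\Psi\|^2 .
\end{equation}
We have $\hat f(\kappa)e^{ik\cdot x_1}=\int_\T e^{ik\cdot z}f_q(x_1-z)\,dz$. Put $\Phi(\tau)=\int_\T e^{ik\cdot z}A_1(\tau)^z\Psi\,dz$. Apply \eqref{transl} to $Q_l=f_q(x_l)-A_l(0)$ and to $Q_l=iq\partial_\tau A_l-[H,A_l]$. Then (i), (ii) and Duhamel's formula give
\[
\|\hat f(\kappa)\,e^{-i(s/q)(H-E)}e^{ik\cdot x_1}\Psi-\Phi(s)\|\le C\varepsilon+C_\varepsilon/q .
\]
By invariance again,
\[
\langle e^{ik\cdot x_1}\Psi,\Phi(s)\rangle=\rho_n^{-1}\sum_l\langle e^{ik\cdot x_l}\Psi,A_l(s)\Psi\rangle .
\]
By (iv), the incoherent analogue of $c_k(s)$ tends to $F(s)$ for every $s$. L\'evy's continuity theorem gives weak convergence to $J$ in the variable $\tilde y$. Since $y-\tilde y\to0$ locally uniformly, the same holds in the variable $y$.
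\end{proof}

\section{Application to the condensate peak}\label{sec:peak}

\subsection{Potentials without a hard core}

\begin{proof}[Proof of Corollary~\ref{IA}]
If $a=0$, then $\Lambda_s$ has full measure. Hence $F_n(s)=\int e^{-ise\cdot p}\,\mathfrak n_n(dp)$, which converges to $\int e^{-ise\cdot p}\,\mathfrak n(dp)$. Theorem~\ref{main} applies, and $J(\{0\})=\mathfrak n(e^\perp)$. Each $p\ne0$ is orthogonal only to a null set of directions. By Fubini's theorem, $\mathfrak n(e^\perp\setminus\{0\})=0$ for almost every $e$.
\end{proof}

\subsection{Hard cores}

\begin{proof}[Proof of Theorem~\ref{peak}(a)]
Fix $M>0$. Let $\lambda_l^\pm$ be the distance that particle $l$ can move in the direction $\pm e$ before touching another particle, truncated at $M$. Consider the open cylinders of radius $a/2$ whose axes are the segments $(x_l,x_l+\lambda_l^+e)$. They are disjoint. Indeed, suppose that those of $l$ and $j$ meet, and choose representatives in $\R^d$ with $e\cdot x_l\le e\cdot x_j$. Then the free segment of $l$ passes within distance less than $a$ of $x_j$, which is impossible.

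For large $L$, comparing volumes gives $2^{1-d}\sigma\sum_l\lambda_l^+\le L^d$. The same holds for $\lambda^-$. Thus $\EE_n\lambda_1^\pm\le2^{d-1}/(\rho_n\sigma)$. By \eqref{F} and the Cauchy--Schwarz inequality,
\[
|F_n(s)|\le\tfrac12\PP_n(\lambda_1^+\ge s)+\tfrac12\PP_n(\lambda_1^-\ge s),\qquad0\le s\le M .
\]
Integrate in $s$, and let $n\to\infty$ and then $M\to\infty$. We get $\int_0^\infty|F|\le2^{d-1}/(\rho\sigma)$. Fourier inversion gives the stated density and bound. If the condensate fraction is positive, the IA predicts an atom at $y=0$, and $J$ has none.
\end{proof}

Part (b) is a Poisson approximation. We compare conditional and unconditional laws, in the spirit of \cite{BB}.

\begin{proof}[Proof of Theorem~\ref{peak}(b)]
Let $\Pi_0$ be the projection onto functions independent of $x_1$. Then $\delta_n=1-\mathfrak n_n(\{0\})=\|\Psi-\Pi_0\Psi\|^2$. A translation in $x_1$ therefore changes $\Psi$ by at most $2\sqrt{\delta_n}$, and
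\begin{equation}\label{p1}
|F_n(s)-\PP_n(\Lambda_s)|\le2\sqrt{\delta_n}.
\end{equation}
Also, $|\Psi|^2$ is within $2\sqrt{\delta_n}$ of $|\Pi_0\Psi|^2$ in $L^1$. Hence it is within $4\sqrt{\delta_n}$ of its own average over $x_1$.

Let $\PP^x$ be the law of $Z$ given $x_1=x$, and let $\PP'$ be the marginal law of $Z$. By translation invariance, the $L^1$ distance between $\PP^x$ and $\PP'$ does not depend on $x$. So it is at most $4\sqrt{\delta_n}$ for every $x$.

Let $U$ be the closed $a$-neighborhood of the segment $[0,se]$, so that $|U|=\sigma|s|+|B_a|$. Put
\[
g(z)=\EE_nz^{\N_U}\quad(0\le z\le1),\qquad\lambda=\rho_n|U|,\qquad\epsilon_n=4\sqrt{\delta_n}+|U|L^{-d}.
\]
Particle $1$ lies in $U$ with probability $|U|L^{-d}$. Therefore
\begin{equation}\label{p2}
|\EE^xz^{\N_U(Z)}-g(z)|\le\epsilon_n\qquad\text{for all }x\text{ and }z .
\end{equation}
By permutation invariance, $g'(z)=\rho_n\int_U\EE^xz^{\N_U(Z)}\,dx$. So $|g'-\lambda g|\le\lambda\epsilon_n$. Integrating $(e^{-\lambda z}g)'$ over $[0,1]$ and using $g(1)=1$, we get $|g(0)-e^{-\lambda}|\le\epsilon_n$.

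Finally, $\PP_n(\Lambda_s)=\PP^0(\N_U(Z)=0)$. Combine \eqref{p1} with \eqref{p2} at $x=0$, $z=0$, and pass to the limit. We obtain
\[
|F(s)-e^{-\rho|B_a|}e^{-\rho\sigma|s|}|\le10\sqrt\delta .
\]
At $s=0$ this reads $1-e^{-\rho|B_a|}\le10\sqrt\delta$. The triangle inequality completes the proof.
\end{proof}

\end{document}
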